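\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lg}[1]{\mathrm{#1}}
\newcommand{\SF}{\Lg{S4}}
\newcommand{\SV}{\Lg{S5}}
\newcommand{\PN}{\Lg{PN}}
\newcommand{\Di}{\lozenge}
\newcommand{\bh}{\mathbf{bh}}
\newcommand{\rp}{\mathbf{rp}}
\newcommand{\Nx}{\mathsf{next}\,}
\newcommand{\Link}{\mathsf{link}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Alg}{Alg}

\title{Local tabularity above $\SF\times\SF$:\\ classification, undecidability, and simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local tabularity in normal extensions of $\SF\times\SF$. Shapirovsky and Sliusarev showed that above products of finite height it is governed by four pre-locally tabular logics. We show that above products with Noetherian skeletons, of any height, there are exactly nine, and that local tabularity is decidable there. In contrast, $\SF\times\SV$ has continuum many pre-locally tabular extensions, and local tabularity of its finitely axiomatized extensions is undecidable. In particular, local finiteness is undecidable for finitely based varieties of monadic $\SF$-algebras. Finally, we construct a finitely axiomatizable extension of $\SF\times\SF$ whose lattice of extensions is, apart from finitely many tabular logics, a copy of the lattice of all $n$-modal logics with the universal modality.
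\end{abstract}

\section{Introduction}

A modal logic is \emph{locally tabular} if each of its finite-variable fragments has finitely many formulas up to equivalence. It is \emph{pre-locally tabular} if it is maximal among the logics without this property. All logics in this paper are normal.

Above $\SF$, one logic accounts for every failure of local tabularity: an extension of $\SF$ is locally tabular or is contained in $\Lg{Grz.3}$ \cite{Seg,Mak}. For two commuting preorders, N.~Bezhanishvili proved that $\SV\times\SV$ is pre-locally tabular \cite{Bez}. Shapirovsky and Sliusarev \cite{SS} proved that this logic and three others account for all failures above the products $\SF[h]\times\SF[l]$ of finite height. They gave further examples outside this family and left the general picture above $\SF\times\SF$ open. The related problem for monadic $\SF$ was studied by G.~Bezhanishvili and Meadors \cite{BM}. Meadors \cite{Mea} found a criterion for extensions of $\SF\times\SV$ whose first modality has height two. He also showed that in height three the problem is at least as hard as for two independent $\SV$-modalities.

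We investigate what happens without the assumption of finite height. If the factors have Noetherian skeletons, a finite classification survives: there are exactly nine pre-locally tabular logics, and local tabularity is decidable (Section~\ref{sec:pn}). This applies above $\Lg{Grz}\times\Lg{Grz}$, a logic that is itself undecidable \cite{GKWZ}.

Our main result is that above $\SF\times\SV$ there is neither a countable classification nor an algorithm (Section~\ref{sec:s5}). When the first modality has height one, two, or three, the number of pre-locally tabular extensions is $1$, $4$, or $2^{\aleph_0}$, respectively. In height five, local tabularity is undecidable. Consequently, local tabularity is decidable above $\SF[h]\times\SF[l]$, where $1\le h,l\le\omega$, iff both $h$ and $l$ are finite.

In the last section we show that the lattice above $\SF\times\SF$ contains an interval isomorphic to the lattice of all $n$-modal logics with the universal modality. The isomorphism preserves and reflects local and pre-local tabularity, Kripke completeness, and decidability. So a description of the pre-locally tabular logics above $\SF\times\SF$ would include one for all these lattices.

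\section{Preliminaries}

\subsection{Logics and frames}

For standard notions we refer to \cite{CZ}. A property is \emph{decidable above} $L$ if an algorithm determines, given $\varphi$, whether $L+\varphi$ has it. We say that $x$ \emph{$R$-sees} $y$ if $xRy$. P-morphisms are surjective, and in the case of general frames the preimages of admissible sets are admissible.

A \emph{canonical cone} of $L$ is a point-generated subframe of its canonical general frame. Canonical cones validate $L$ and have the following \emph{separation properties}. Distinct points lie in disjoint admissible sets. If $x$ does not $R$-see $y$, there are admissible $U\ni x$ and $V\ni y$ such that no point of $U$ $R$-sees a point of $V$. The same holds for the $k$-canonical frames, built from formulas in $k$ variables.

A class of Kripke frames is \emph{uniformly locally finite} if for each $k$ there is $N$ such that every model in $k$ variables on one of these frames has a bisimulation equivalence with at most $N$ classes. The logic of such a class is locally tabular \cite{SSh}. Hence $L$ is locally tabular whenever the Kripke frames of its canonical cones form such a class.

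\begin{lemma}[Fine \cite{Fine}]\label{lem:fine}
Let a class $\mathcal K$ of Kripke frames be closed under ultraproducts, and let $L\supseteq\Log\mathcal K$. Then the Kripke frame of each canonical cone of $L$ is a p-morphic image of a point-generated subframe of a member of $\mathcal K$.
\end{lemma}

Indeed, the root is realized in a countably saturated model on a frame in $\mathcal K$, and one sends each point to its theory.

\subsection{Product logics}

The product of $(X,R)$ and $(Y,S)$ is the bimodal frame on $X\times Y$ in which $R_1$ acts as $R$ on the first coordinate and $R_2$ acts as $S$ on the second. The logic $L_1\times L_2$ is determined by the products of $L_1$-frames with $L_2$-frames. The logics $\SF^2=\SF\times\SF$ and $\SF\times\SV$ are axiomatized by the axioms of the factors together with
\[
\Di_1\Di_2p\leftrightarrow\Di_2\Di_1p,\qquad \Di_1\Box_2p\to\Box_2\Di_1p
\]
\cite[Theorem 7.12]{GS}. These canonical formulas express \emph{commutativity}, $R_1\circ R_2=R_2\circ R_1$, and the \emph{Church--Rosser property}: if $xR_1y$ and $xR_2z$, then $yR_2u$ and $zR_1u$ for some $u$.

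In an $\SF^2$-frame, $Q=R_1\circ R_2$ is a preorder. Its modality is $\Di^*=\Di_1\Di_2$. Clusters, depth, and height refer to $Q$ unless another relation is named. The formula $\bh_h$ says that a preorder has height at most $h$. We put $\SF[h]=\SF+\bh_h$, $\SF[\omega]=\SF$, and $L[h]=L+\bh_h(\Di^*)$ for $L\supseteq\SF^2$. In the canonical cones of $L[1]$, the relation $Q$ is universal.

The frame $F\oplus\circ$ is obtained from $F$ by adding a reflexive point that is seen from all points by both relations. In $F\oplus_i\circ$ the old points see it by $R_i$ only. A \emph{square} is the product of an $N$-element cluster with itself. The logics $\Lg{Tack}_{12}$, $\Lg{Tack}_1$, $\Lg{Tack}_2$ are determined by the frames $F\oplus\circ$, $F\oplus_1\circ$, $F\oplus_2\circ$, respectively, where $F$ ranges over finite squares. Finally, $\PN$ is the logic of all products of two preorders without infinite strictly ascending chains.

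\subsection{Known conditions for local tabularity}

A sequence $x_0,\dots,x_{m+1}$ of distinct points is an \emph{irreducible path} if, for $i<j$, we have $x_i(R_1\cup R_2)x_j$ exactly when $j=i+1$. The absence of irreducible paths with $m+2$ points is expressed by a canonical formula $\rp_m$.

\begin{proposition}[{\cite{SSh}; see \cite[Section 2]{SS}}]\label{prop:nec}
A locally tabular extension of $\SF^2$ contains $\bh_h(\Di^*)$ and $\rp_m$ for some $h$ and $m$.
\end{proposition}

\begin{theorem}[{\cite[Sections 3 and 4]{SS}}]\label{thm:SS}
Let $L\supseteq\SF^2[h]$, $h<\omega$, be not locally tabular.
\begin{enumerate}
\item For some $k<\omega$, the $k$-canonical general frame of $L$ has a point-generated subframe $G$ whose root cluster $C$ is admissible in $G$ and such that the logic of the restriction $G{\restriction}C$ is not locally tabular.
\item If $L\supseteq\PN$, then $L$ is contained in $\SV^2$, $\Lg{Tack}_1$, $\Lg{Tack}_2$, or $\Lg{Tack}_{12}$.
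\end{enumerate}
These four logics are distinct pre-locally tabular extensions of $\PN$.
\end{theorem}

\section{Nine logics above products with Noetherian skeletons}\label{sec:pn}

\begin{definition}
Let $[n]=\{1,\dots,n\}$, and let $\Delta$ be the diagonal. Put
\[
C_1(n)=([n],\ge,\Delta),\qquad C_2(n)=([n],\Delta,\ge),\qquad C_{12}(n)=([n],\ge,\ge).
\]
Let $\Lg{Chain}_1$, $\Lg{Chain}_2$, $\Lg{Chain}_{12}$ be the logics of these three families. For $i=1,2$, let $\Lg{Pin}_i$ be the logic of the frames $C_i(n)\oplus\circ$. By \emph{the nine logics} we mean these five and the four logics of Theorem~\ref{thm:SS}.
\end{definition}

The three logics of chains appear as examples in \cite{SS}.

\begin{proposition}\label{prop:nine}
The nine logics are decidable, pairwise incomparable extensions of $\PN$, and none of them is locally tabular.
\end{proposition}
\begin{proof}
The frames $C_1(n)$ and $C_2(n)$ are products of chains. The map $\min$ is a p-morphism from $([n],\ge)^2$ onto $C_{12}(n)$. Identifying all points of $([n+1],\ge)\times([2],\ge)$ that have a coordinate equal to $1$ gives $C_1(n)\oplus\circ$. So the five new logics contain $\PN$. They have infinite height, hence are not locally tabular.

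The logics of chains are notational variants of $\Lg{Grz.3}$. Once the valuation at the added point is fixed, a formula on $F\oplus\circ$ or $F\oplus_i\circ$ translates into a formula on $F$. Thus decidability follows from that of $\Lg{Grz.3}$ and $\SV^2$.

The four logics of Theorem~\ref{thm:SS} are incomparable, being pre-locally tabular. They have finite height and lack Grzegorczyk's axiom for $\Di_1$, while the opposite holds for the other five. Among those five, only $\Lg{Chain}_{12}$ contains $\Di_1p\leftrightarrow\Di_2p$. Only $\Lg{Chain}_1$ and $\Lg{Pin}_1$ contain $\bh_2(\Di_2)$. Of these two, only the first contains $\Di_2p\to p$, and only the second contains $\Box_2\Di_2p\to\Box_1\Di_2p$. The remaining cases are symmetric.
\end{proof}

Let $d_i(x)\ge1$ be the $R_i$-depth of a point $x$ in a finite frame.

\begin{lemma}\label{lem:mono}
In a finite $\PN$-frame, $xQy$ implies $d_1(x)\ge d_1(y)$ and $d_2(x)\ge d_2(y)$. If both are equalities, then $yQx$.
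\end{lemma}
\begin{proof}
We may assume that the frame is rooted. Its Jankov--Fine formula is satisfiable in a product $F\times G$ of preorders without infinite strictly ascending chains. Passing to a point-generated subframe, we get a p-morphism $f$ from such a product onto our frame.

Write $<_2$ for the strict part of $R_2$. We claim that
\[
xR_1y<_2z\quad\text{implies}\quad x<_2wR_1z\ \text{ for some } w.
\]
Choose $(u,v)\in f^{-1}(x)$ with $v$ maximal among the second coordinates of points of $f^{-1}(x)$. There are $u'\ge u$ and $v'\ge v$ with $f(u',v)=y$ and $f(u',v')=z$. Since $y<_2z$, the point $v'$ is strictly above $v$. Put $w=f(u,v')$. Then $xR_2wR_1z$, and $wR_2x$ would contradict the choice of $v$.

By the claim and induction, $xR_1y$ implies $d_2(x)\ge d_2(y)$. This and the symmetric statement give the inequalities. If both are equalities and $xR_1wR_2y$, then $w$ has the same depths as $x$ and $y$. Hence $yR_2wR_1x$.
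\end{proof}

\begin{lemma}\label{lem:tall}
If $L\supseteq\SF^2$ is not locally tabular, but every $L[h]$ is, then $L$ has finite frames of arbitrarily large height.
\end{lemma}
\begin{proof}
Fix $h$. Since $L\ne L[h]$, some $k$-canonical frame $X$ of $L$ has a point of depth greater than $h$. The set $X_j$ of points of depth at most $j$ is the $k$-canonical frame of $L[j]$, so it is finite. Points that generate finite subframes of $X$ are definable by formulas. (For both facts see \cite[Section 3]{SS}.) Hence $X\setminus X_h$ is admissible and nonempty. By compactness and Zorn's lemma it has a $Q$-maximal point. This point has depth $h+1$, and so it generates a finite $L$-frame of height $h+1$.
\end{proof}

\begin{theorem}\label{thm:nine}
Every extension of $\PN$ is locally tabular or is contained in one of the nine logics.
\end{theorem}
\begin{proof}
Let $L\supseteq\PN$ be not locally tabular. If some $L[h]$ is not locally tabular, apply Theorem~\ref{thm:SS} to it. Otherwise, by the two lemmas, $d_1+d_2$ is unbounded on the points of finite $L$-frames. Below, ``point'' means such a point. In each of the five families, smaller frames are generated subframes of larger ones. So it suffices to find arbitrarily large $L$-frames in one family.

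\smallskip\noindent\textsc{Case 1}: for some $j$, the depth $d_1$ is unbounded on the points with $d_2\le j$.

Take the least such $j$. If $j=1$, put $c=0$. Otherwise let $c\ge1$ bound $d_1$ on the points with $d_2<j$. Given $n$, take a point with $d_2\le j$ and $d_1=c+n$. On the frame it generates, put $f(y)=\max(d_1(y)-c,0)$. The function $f$ does not increase along $Q$.

Let $f(y)>0$, so that $d_2(y)=j$. On $R_1(y)$, the function $f$ takes the values $1,\dots,f(y)$, and it takes the value $0$ exactly if $j>1$. If $yR_2z$, then either $zR_2y$ and $f(z)=f(y)$, or $d_2(z)<j$ and $f(z)=0$. The latter occurs for some $z$ exactly if $j>1$. So $f$ is a p-morphism onto $C_1(n)$ if $j=1$, and onto $C_1(n)\oplus\circ$ if $j>1$.

\smallskip\noindent\textsc{Case 2}: the same with the indices interchanged. This case is symmetric.

\smallskip\noindent\textsc{Case 3}: neither of the above.

Choose $0=t_0<t_1<\cdots$ such that $\min(d_1,d_2)\le t_{k-1}+1$ implies $d_1+d_2\le t_k$. Let $f(x)$ be the least $k$ with $d_1(x)+d_2(x)\le t_k$. Again, $f$ does not increase along $Q$. Let $f(x)>k\ge1$ and $i\in\{1,2\}$. Then $d_i(x)>t_{k-1}+1$, so $x$ $R_i$-sees a point $y$ with $d_i(y)=t_{k-1}+1$. For this point $f(y)=k$. Thus $f$ is a p-morphism from the frame generated by $x$ onto $C_{12}(f(x))$, and $f$ is unbounded.
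\end{proof}

\begin{corollary}\label{cor:pn}
The pre-locally tabular extensions of $\PN$ are exactly the nine logics. Local tabularity is decidable above $\PN$.
\end{corollary}
\begin{proof}
The first statement follows from the theorem and incomparability. The logic $\PN+\varphi$ is locally tabular iff $\varphi$ belongs to none of nine decidable logics.
\end{proof}

\section{Local tabularity above $\SF\times\SV$}\label{sec:s5}

In this section we write $R$ for $R_1$ and $E$ for the equivalence $R_2$. Put
\[
\Lg B_h=\SF\times\SV+\bh_h(\Di_1).
\]
Thus $\Lg B_1=\SV^2$. For $h\ge2$, the logic $\Lg B_h$ is weaker than $\SF[h]\times\SV$, since $R$ need not be symmetric on clusters.

\subsection{Height two}

For a poset $\Pi$, let $\Pi\otimes N$ be the frame on $\Pi\times[N]$ with
\[
(\pi,i)R(\pi',i')\iff\pi\le\pi',\qquad(\pi,i)E(\pi',i')\iff i=i'.
\]
Let $A_N$ be the $N$-element antichain. Let $V_N$ and $\Lambda_N$ be $A_N$ with a least and with a greatest element added, respectively. Then $A_N\otimes N$ is a square. Put
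\[
\Lg{Fork}=\Log\{V_N\otimes N\mid N\ge1\},\qquad\Lg{Funnel}=\Log\{\Lambda_N\otimes N\mid N\ge1\}.
\]
These logics extend $\Lg B_2$. Their frames contain large squares as subframes, hence long irreducible paths, so they are not locally tabular.

\begin{theorem}\label{thm:two}
The pre-locally tabular extensions of $\Lg B_2$ are $\SV^2$, $\Lg{Tack}_1$, $\Lg{Fork}$, and $\Lg{Funnel}$. Every non-locally tabular extension of $\Lg B_2$ is contained in one of them, and local tabularity is decidable above $\Lg B_2$.
\end{theorem}
\begin{proof}
Let $L\supseteq\Lg B_2$ be not locally tabular. By commutativity, a strict $Q$-chain yields a strict $R$-chain of the same length. So $L$ has height at most two, and Theorem~\ref{thm:SS} provides $G$ and $C$.

Every $R$-cluster in $C$ meets every $E$-class in $C$. Indeed, let $x,y\in C$. If $x$ has $R$-depth $1$, take $w$ with $xRwEy$. If it has $R$-depth $2$, take $w$ with $yEwRx$. In both cases $w$ is in the $R$-cluster of $x$.

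There are infinitely many $R$-clusters and infinitely many $E$-classes in $C$. Otherwise one of the two relations would be determined by a finite partition of $C$. The logic of $C$ would then be locally tabular, because $\SV$ and $\SF[2]$ are.

Fix $N$. By separation, $C$ splits into $N$ nonempty admissible unions of $E$-classes. Let $e:C\to[N]$ be the corresponding map. Next, take points in many distinct $R$-clusters, and admissible sets of the form $\Di_1U$ that separate them. These sets generate a finite $\Di_1$-subalgebra. Passing to its atoms and collapsing clusters, we get a p-morphism from the general frame $(C,R)$ onto an arbitrarily large finite poset $\Pi$ of height at most two.

If $\Pi$ has at least $N$ non-maximal points, it maps onto $\Lambda_N$. Otherwise, $\Pi$ being large, some $N$ maximal points have the same set $T$ of strict predecessors. Keep $N-1$ of these maximal points, identify all points of $T$, and identify all the remaining points. This maps $\Pi$ onto $V_N$ or $A_N$.

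Thus there is a p-morphism $c$ from $(C,R)$ onto some $\Pi'\in\{A_N,V_N,\Lambda_N\}$. Since $R$-clusters meet all $E$-classes, $(c,e)$ is a p-morphism from $G{\restriction}C$ onto $\Pi'\otimes N$. One of the three shapes occurs for infinitely many $N$. So if $C$ is the whole of $G$, then $L$ is contained in $\SV^2$, $\Lg{Fork}$, or $\Lg{Funnel}$.

If $C$ is not the whole of $G$, every point of $C$ $R$-sees a point outside $C$. Then $R$ is symmetric on $C$, and $\Pi'=A_N$. Sending the complement of $C$ to one point gives $L\subseteq\Lg{Tack}_1$.

The four logics are incomparable. Only $\Lg{Tack}_1$ contains $\Box_1\Di_1p\to\Di_1\Box_1p$, and only it lacks $\bh_1(\Di^*)$. Among $\SV^2$, $\Lg{Fork}$, and $\Lg{Funnel}$, each of the formulas
\[
p\to\Box_1\Di_1p,\qquad\Di^*p\wedge\Di^*q\to\Di^*(\Di_1p\wedge\Di_1q),\qquad\Box_1\Di_1p\to\Box^*\Di_1p
\]
belongs to the corresponding logic only. Finally, satisfiability in $\Lg{Fork}$ and $\Lg{Funnel}$ translates into finite satisfiability in first-order logic with two variables, one for each coordinate. This is decidable \cite{Mor}.
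\end{proof}

\subsection{A continuum in height three}

We use a construction of the kind employed in \cite{BM,Mea}.

\begin{definition}
Let $P$ be a set with a preorder $R$ and an equivalence $E$. The frame $P^\sharp$ is obtained by adding two points $\top_v$ and $\bot_v$ to each $E$-class $v$. The points $\top_v$ form an $R$-cluster above all other points. The points $\bot_v$ form an $R$-cluster below all other points.
\end{definition}

In $P^\sharp$, both $R\circ E$ and $E\circ R$ are universal, and the points $\top_v$ witness the Church--Rosser property. So $P^\sharp$ validates $(\SF\times\SV)[1]$.

In any frame, call a point \emph{top} if every point $R$-sees it, \emph{bottom} if it $R$-sees every point, and \emph{middle} if it is neither. Then $xRy$ iff $x$ is bottom, or $y$ is top, or both are middle and $xRy$. The middle points of $P^\sharp$ are the points of $P$.

The next proof distinguishes logics by binary sequences, in the spirit of Mardaev's continuum of pre-locally tabular intermediate logics \cite{Mar}.

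\begin{theorem}\label{thm:cont}
The logic $\Lg B_3$ has $2^{\aleph_0}$ pre-locally tabular extensions.
\end{theorem}
\begin{proof}
Consider bipartite graphs whose vertices are called \emph{rows} and \emph{blocks}. For a real $\alpha\in(0,1)$, call such a graph \emph{$\alpha$-balanced} if the following holds. On every path $v_0h_0v_1\dots h_{N-1}v_N$ whose rows $v_i$ all have degree $2$, the number of blocks of degree $3$ differs from $N\alpha$ by less than $1$.

Let $\mathcal G_\alpha$ be the class of $\alpha$-balanced graphs in which rows have degree $1$ or $2$, blocks have degree $2$ or $3$, and each block of degree $3$ has a neighbour of degree $1$. This class contains a graph with an infinite path: take $v_0h_0v_1h_1\dots$, and attach a new row to $h_i$ whenever $\lfloor(i+1)\alpha\rfloor>\lfloor i\alpha\rfloor$.

For $H\in\mathcal G_\alpha$, let $P_H$ be the set of its edges. Two edges are $R$-related if they share a block, and $E$-related if they share a row. The frames $P_H^\sharp$ form a class closed under ultraproducts. Let $L_\alpha\supseteq\Lg B_3$ be its logic.

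Let $L\supseteq L_\alpha$, and let $G$ be a canonical cone of $L$. Define a graph $H(G)$: its rows are the $E$-classes, its blocks are the $R$-clusters of middle points, and a row is adjacent to a block if they meet. We claim that $H(G)$ is $\alpha$-balanced, its rows have degree at most $2$, and its blocks have degree at most $3$.

By Lemma~\ref{lem:fine}, there is a p-morphism $f$ from some $P_H^\sharp$ onto $G$. In particular, each $E$-class of $G$ has at most four points. If a block of $H$ is sent to bottom points, then $G$ has no middle points and the claim is trivial. Otherwise each block of $H$ is sent to top points or onto a block of $H(G)$, and distinct blocks of $H(G)$ are $R$-incomparable. Remove from $H$ the blocks sent to top points. Then $f$ maps the remaining graph onto $H(G)$, and it maps the neighbourhood of each vertex onto the neighbourhood of its image. This gives the bounds on degrees. It also shows that a path of $H(G)$ whose rows have degree $2$ lifts to such a path in $H$. A block on the lifted path has the same degree as its image: its third neighbour, if there is one, has degree $1$ and so has an image of degree $1$. The claim follows.

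Suppose that the paths in the graphs $H(G)$, for all canonical cones $G$ of $L$, have bounded length. Then the components of $H(G)$ split $G$ into pieces of bounded size. Label the points of a model in $k$ variables by their valuation and by whether they are top or bottom. The labelled pieces have boundedly many isomorphism types, and identifying isomorphic pieces is a bisimulation. So $L$ is locally tabular.

If the paths are unbounded, choose a point in each intersection of consecutive vertices of a path. This gives arbitrarily long irreducible paths in canonical cones, so $L$ contains no $\rp_m$. By Proposition~\ref{prop:nec}, three conditions on $L\supseteq L_\alpha$ are therefore equivalent: $L$ is locally tabular; $L$ contains some $\rp_m$; the paths are bounded.

The logic $L_\alpha$ contains no $\rp_m$. By Zorn's lemma it has a maximal extension $M_\alpha$ with this property, and $M_\alpha$ is pre-locally tabular. If $M_\alpha=M_\beta$, there are arbitrarily long paths in graphs that have rows of degree at most $2$ and are both $\alpha$-balanced and $\beta$-balanced. Hence $\alpha=\beta$.
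\end{proof}

\subsection{Undecidability}

We reduce the halting problem to local tabularity. The difficulty is that any upward closed part of $P$ can be merged with the top cluster of $P^\sharp$, so no point can serve as a fixed origin of a computation. We therefore attach all reachable configurations to all positions of a path.

First we isolate a finitely axiomatizable logic above which long paths are the only obstacle to local tabularity. Consider the following condition on frames with universal $Q$.
\begin{itemize}
\item[$(*)$] If a middle point $y$ is $R$-seen by another middle point, then $E(y)$ has at most four points, and each middle point of $E(y)$ $R$-sees at most one other middle point.
\end{itemize}

\begin{lemma}\label{lem:star}
There is a formula $\beta$ that is valid in all $\SF^2$-frames with universal $Q$ satisfying $(*)$, and such that $(*)$ holds in all canonical cones of extensions of $\SF^2[1]+\beta$.
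\end{lemma}
\begin{proof}
The failure of $(*)$ amounts to the occurrence of one of two finite patterns. Each is a conjunction of conditions $vR_iw$, $\neg\,vRw$, and $v\ne w$. A point is declared middle by means of two auxiliary points and negative conditions. The positive conditions form a forest, directed away from its roots.

For such a pattern, take a variable $p_v$ for each of its points. Let $\delta_v$ be the conjunction of $p_v$ and the formulas $\Di_i\delta_w$ for the conditions $vR_iw$. Form the conjunction of $\Di^*\delta_v$ for the roots $v$, of $\Box^*(p_v\to\neg\Di_1p_w)$ for the conditions $\neg\,vRw$, and of $\Box^*\neg(p_v\wedge p_w)$ for the conditions $v\ne w$. If this conjunction is satisfiable in a frame, the pattern occurs there. If the pattern occurs in a canonical cone, the conjunction is satisfiable there by separation. Let $\beta$ be the conjunction of the negations of the two formulas obtained in this way.
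\end{proof}

\begin{lemma}\label{lem:path}
Let $L\supseteq(\SF\times\SV)[1]+\beta$ be not locally tabular. For every $n$, some canonical cone of $L$ contains distinct middle points
\[
x_0\,R\,y_1\,E\,x_1\,R\,y_2\,E\,\cdots\,E\,x_{n+1}\,R\,y_{n+2}
\]
such that $x_i$ $R$-sees no middle points other than $x_i$ and $y_{i+1}$.
\end{lemma}
\begin{proof}
For a canonical cone $G$, let $G^-$ be $G$ with $R$ restricted to middle points. Let $S$ be the union of the classes $E(y)$, where $y$ is a middle point $R$-seen by another middle point. Then $S$ is a generated subframe of $G^-$. By $(*)$, each point of $S$ has at most five successors in $G^-$.

Suppose that the subframes of $G^-$ generated by points of $S$ have size bounded independently of $G$. Take a model in $k$ variables on $G$, and add labels for top and bottom points. The points of $S$ fall into boundedly many bisimilarity classes in $G^-$. A point outside $S$ can $R$-see in $G^-$ only itself and points of $S$. Describe it by its labels and by the set of classes in $S$ that it sees. Identify two such points if they have the same description and the same descriptions occur in their $E$-classes. We obtain a bisimulation equivalence on $G^-$ with boundedly many classes. It respects top and bottom points, so it is a bisimulation on $G$. Hence $L$ is locally tabular, a contradiction.

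So these subframes are arbitrarily large, and contain arbitrarily long shortest paths. By transitivity, $R$-steps and $E$-steps alternate on a shortest path. The last assertion follows from $(*)$.
\end{proof}

Let $\mathcal M$ be a Turing machine with a one-way infinite tape. A \emph{configuration} is a word over a finite alphabet $\Sigma$, $|\Sigma|\ge2$. It describes a finite initial part of the tape, with the state recorded in the scanned cell, and ends with a letter $\#$ that occurs nowhere else in it. \emph{Initial} configurations have a blank tape of any length, with the head on the first cell in the initial state. A step $w\vdash w'$ preserves length; there is no step that moves the head onto $\#$. A configuration is \emph{reachable} if it is obtained from an initial one by steps. Thus $\mathcal M$ halts on the blank tape iff some halting configuration is reachable.

Encode the $j$th letter of $\Sigma$ by the binary word of length $|\Sigma|$ whose only $1$ is in place $j$. The \emph{code} $c(w)$ of a configuration is $11$ followed by the encodings of its letters. We have:
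\begin{equation}\label{eq:code}
\text{if $c(w)\le c(u)$ bitwise on their common length, then $w=u$.}
\end{equation}
Indeed, the letters then agree on the common length, and $\#$ occurs only at the end.

View a pair of binary words of equal length as a word over $\{0,1\}^2$. The languages
\begin{gather*}
\mathcal I=\{(c(w),c(w))\mid w\text{ is initial}\},\qquad\mathcal H=\{(c(w),c(w))\mid w\text{ is halting}\},\\
\mathcal S=\{(c(w),c(w'))\mid w\vdash w'\}
\end{gather*}
are regular, and automata for them can be computed from $\mathcal M$.

We use propositional variables $X,Y,z,s,r,p,p'$. Put
\begin{align*}
\Nx\varphi&=\Di_2\bigl(X\wedge\Di_1(Y\wedge\varphi)\bigr),\\
\Link(p)&=\Di^*\bigl(\Di_1s\wedge\Di_1r\wedge\Box_1(Y\wedge\neg\Di_1s\to p)\bigr).
\end{align*}
Let $\chi$ be the conjunction of
\begin{gather}
\Di^*\bigl(z\wedge\Box_1\neg(X\vee Y)\bigr)\wedge\Box^*(X\vee Y\to\neg\Di_1z),\label{c1}\\
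\Box^*(X\to\neg Y\wedge\Di_1Y),\label{c2}\\
\Box^*\bigl(s\to X\wedge\neg\Di_1r\wedge\Di_1(Y\wedge\Nx r)\bigr),\label{c3}\\
\Di^*\bigl(X\wedge\Di_1(Y\wedge\Di_2s)\bigr).\label{c4}
\end{gather}
For $\mathcal L\in\{\mathcal I,\mathcal S,\mathcal H\}$, take an automaton for $\mathcal L$ with initial state $q_0$, and a variable $v_q$ for each state $q$. For $\varepsilon\in\{0,1\}^2$, let $\lambda_\varepsilon$ say that $(p,p')$ has the value $\varepsilon$. Let $\chi_{\mathcal L}$ be the conjunction of $\chi$ and the formulas
\[
\Box^*\bigl(s\to\Di_1(Y\wedge v_{q_0})\bigr),\qquad
\Box^*\Bigl(v_q\to\bigvee_{q\xrightarrow{\varepsilon}q'}(\lambda_\varepsilon\wedge\nu_{q'})\Bigr)\quad\text{for all states } q.
\]
Here $\nu_{q'}$ is $\top$ if $q'$ is accepting, and $\Nx v_{q'}$ otherwise.

\begin{definition}
The logic $L_{\mathcal M}$ is $\Lg B_5[1]+\beta$ extended with
\begin{gather}
\chi_{\mathcal I}\to\Link(p),\tag{A1}\\
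\chi_{\mathcal S}\wedge\Link(p)\to\Link(p'),\tag{A2}\\
\chi_{\mathcal H}\to\neg\Link(p).\tag{A3}
\end{gather}
\end{definition}

\begin{proposition}\label{prop:nohalt}
If $\mathcal M$ does not halt on the blank tape, then $L_{\mathcal M}$ is not locally tabular.
\end{proposition}
\begin{proof}
Let $P_N$ consist of points $x_0,\dots,x_{N-1}$, points $y_1,\dots,y_N$, and \emph{links} $\ell(i,w)$, where $w$ is reachable and $0\le i\le N-|c(w)|$. Besides the loops, put $x_iRy_{i+1}$, and let $\ell(i,w)$ $R$-see $x_i$ and all $y_{i+j}$ such that the $j$th bit of $c(w)$ is $1$. This is a partial order of height at most three, because codes begin with $1$. Let $E$ be the least equivalence that joins $x_i$ with $y_i$ and joins all links.

The frames $P_N^\sharp$ validate $\Lg B_5[1]$ and satisfy $(*)$. They contain the irreducible paths $x_0,y_1,x_1,\dots,y_N$. By Proposition~\ref{prop:nec}, it remains to verify (A1)--(A3) in them. Fix a valuation under which $\chi_{\mathcal L}$ holds, and identify variables with their values.

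By \eqref{c1}, $X\cup Y\subseteq P_N$. By \eqref{c2}, every point of $X$ $R$-sees another point of $P_N$, so no $y_i$ is in $X$. Consequently, $\Nx\varphi$ holds at $y_i$ iff $x_i\in X$ and $Y\wedge\varphi$ holds at $y_{i+1}$. Also, since $s\subseteq X$, no $y_i$ satisfies $\Di_1s$. No link is $R$-seen by another point of $P_N$, so by \eqref{c4} some $x_i$ belongs to $s$.

Let $x_i$ be any such point. By \eqref{c3}, $y_{i+2}\in r$. The remaining conjuncts of $\chi_{\mathcal L}$ give a run of the automaton along $y_{i+1},y_{i+2},\dots$. The frame is finite, so this run reaches an accepting state. Hence there is $(c(u),c(u'))\in\mathcal L$ such that $y_{i+1},\dots,y_{i+|c(u)|}$ lie in $Y$, and $p$ and $p'$ spell $c(u)$ and $c(u')$ on these points. Say that $(u,u')$ is \emph{written at $i$}. We make two observations.

\smallskip
(a) \emph{Let $(u,u')$ be written at $i$. If $u$ is reachable, then $\Link(p)$ holds. If $u'$ is reachable, then $\Link(p')$ holds.}

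Indeed, $\ell(i,u)$ exists and sees $x_i\in s$ and $y_{i+2}\in r$. Every point of $Y$ that it sees, other than itself, is in $p$. The link itself satisfies $\Di_1s$. The argument for $u'$ is the same.

\smallskip
(b) \emph{If $\Link(p)$ holds, then some pair $(u,u')$ with $u$ reachable is written at some $i$.}

Let $\ell$ witness $\Link(p)$. It is not top, since it sees a point of $s$. It is not bottom: every code contains a $0$, so some point satisfies $Y\wedge\neg\Di_1s\wedge\neg p$. It is not in $s$, by \eqref{c3}. Thus $\ell\in P_N$ sees another point, which lies in $s$ and therefore is not one of the $y_j$. So $\ell=\ell(i,w)$ with $x_i\in s$. Let $(u,u')$ be written at $i$. The choice of $\ell$ gives $c(w)\le c(u)$ on the common length. By \eqref{eq:code}, $u=w$.

\smallskip
Now (A1) follows from (a), and (A2) follows from (b) and (a). Axiom (A3) follows from (b), since no halting configuration is reachable.
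\end{proof}

\begin{proposition}\label{prop:halt}
If $\mathcal M$ halts on the blank tape, then $L_{\mathcal M}$ is locally tabular.
\end{proposition}
\begin{proof}
Let $w_0\vdash\dots\vdash w_k$ lead from an initial configuration to a halting one, and let $n=|c(w_0)|$. Suppose that $L_{\mathcal M}$ is not locally tabular. Take the canonical cone and the points given by Lemma~\ref{lem:path} for this $n$.

By transitivity, $y_{i+1}$ $R$-sees no middle points other than itself and possibly $x_i$. So $y_{n+2}$ is $R$-incomparable with each of $x_0,\dots,x_n,y_1,\dots,y_{n+1}$. Also, $x_1$ does not $R$-see $y_3$. By separation, there are pairwise disjoint admissible sets
\[
X_i\ni x_i\ \ (0\le i\le n),\qquad Y_i\ni y_i\ \ (1\le i\le n+1),\qquad Z\ni y_{n+2},
\]
such that $R$ does not connect $Z$ with the other sets in either direction, and $X_1\cap\Di_1Y_3=\varnothing$. For $i=n,\dots,0$ in turn, replace $X_i$ by $X_i\cap\Di_1Y_{i+1}$, and then, if $i\ge1$, replace $Y_i$ by $Y_i\cap\Di_2X_i$. The chosen points stay in their sets.

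Put $X=\bigcup X_i$, $Y=\bigcup Y_i$, $z=Z$, $s=X_1$, and $r=Y_3$. Then $Y_i\subseteq\Nx Y_{i+1}$ for $1\le i\le n$, and $\chi$ holds. For a configuration $w$ with $|c(w)|=n$, let $U_w$ be the union of the sets $Y_{j+1}$ such that the $j$th bit of $c(w)$ is $1$.

Suppose $(c(w),c(w'))\in\mathcal L$, and fix an accepting run on this word. Put $p=U_w$ and $p'=U_{w'}$. Let $v_q$ be the union of the sets $Y_{j+1}$ such that the run is in state $q$ before reading the $j$th letter. Then $\chi_{\mathcal L}$ holds.

Therefore (A1) gives $\Link(U_{w_0})$, and (A2) gives $\Link(U_{w_1}),\dots,\Link(U_{w_k})$ in succession. This contradicts (A3).
\end{proof}

The axioms of $L_{\mathcal M}$ are computable from $\mathcal M$, so the two propositions give the following.

\begin{theorem}\label{thm:undec}
Local tabularity is undecidable above $\Lg B_5$.
\end{theorem}

\subsection{Corollaries}

Since $\Lg B_5$ is finitely axiomatizable, Theorem~\ref{thm:undec} holds above every weaker logic. Monadic $\SF$ is one of them.

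\begin{corollary}
Local tabularity is undecidable above $\SF\times\SV$ and above $\SF\times\SF$. It is undecidable whether a finite set of identities defines a locally finite variety of monadic $\SF$-algebras.
\end{corollary}

\begin{corollary}
Let $1\le h,l\le\omega$ and $L=\SF[h]\times\SF[l]$. If $h$ and $l$ are finite, then $L$ has at most four pre-locally tabular extensions, and local tabularity is decidable above $L$. Otherwise $L$ has $2^{\aleph_0}$ pre-locally tabular extensions, and local tabularity is undecidable above $L$.
\end{corollary}
\begin{proof}
The first case follows from Theorem~\ref{thm:SS} and Proposition~\ref{prop:nine}. In the second, $L$ is contained in $\SF\times\SV$ or in $\SV\times\SF$, and Theorems~\ref{thm:cont} and~\ref{thm:undec} apply.
\end{proof}

\begin{remark}
We do not know whether local tabularity is decidable above $\Lg B_3$ or $\Lg B_4$.
\end{remark}

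\section{Simulating polymodal logics above $\SF^2$}

Fix $n\ge1$. Let $\Lg K_n^u$ be the least logic with $n$ modalities and the universal modality. Simulations of polymodal logics go back to Thomason, and Kracht and Wolter \cite{KW} showed that they give isomorphisms onto intervals. These simulations recognize the parts of a frame by variable-free formulas, which are trivial above $\SF^2$. We use instead a finite part of the frame that can be recovered from every sufficiently large subalgebra. Rigid frames with few subalgebras were used above $\Lg{KTB}$ in \cite{KKMS}. Ours is built on a standard simple permutation; see \cite{AA}.

An algebra for $\Lg K_n^u$ or $\SF^2[1]$ is \emph{simple} if it is nontrivial and the universal diamond sends all nonzero elements to $1$. For $\SF^2[1]$, this diamond is $\Di^*$. On simple algebras, every universal first-order sentence is effectively equivalent to a modal formula. By J\'onsson's lemma, the extensions of either logic correspond bijectively to the universal classes of its simple algebras, with the order reversed \cite[Chapter IV]{BS}.

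\subsection{The simulating frames}

Put $m=n+2$ and $\Gamma=\{a,b,t,g_1,\dots,g_{2m}\}$. Consider two linear orders on $\Gamma$:
\begin{gather*}
b<_1g_1<_1g_2<_1\dots<_1g_{2m}<_1t<_1a,\\
a<_2g_{m+1}<_2g_1<_2g_{m+2}<_2g_2<_2\dots<_2g_{2m}<_2g_m<_2t<_2b.
\end{gather*}

\begin{definition}
Let $F=(W,S_1,\dots,S_n,A)$ be a nonempty general frame. Put $W_i=W\times\{i\}$ for $1\le i\le n+1$, and $\widehat W=\bigcup W_i$. The frame $F^\sigma$ has the domain $\Gamma\cup\widehat W$. Its relations $R_1,R_2$ are reflexive, coincide with $\le_1,\le_2$ on $\Gamma$, and contain the following further pairs.
\begin{itemize}
\item The points $b$ and $g_1$ $R_1$-see all of $\widehat W$. The points of $W_i$ $R_1$-see all $\gamma\ge_1g_{i+1}$. For $i\le n$, $(w,i)R_1(w',n+1)$ whenever $wS_iw'$.
\item The point $a$ $R_2$-sees all of $\widehat W$. The points of $\widehat W$ $R_2$-see all of $\Gamma\setminus\{a\}$. Moreover, $(w,i)R_2(w,j)$ for all $i,j$.
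\end{itemize}
A set is admissible if its part in each $W_i$ is a copy of a member of $A$. The sets $\{\gamma\}$, $\gamma\in\Gamma$, and the sets $W_i$ are the \emph{markers}.
\end{definition}

Both relations are preorders. For all $x,y$ we have $xR_1aR_2y$ and $xR_2bR_1y$. If $xR_1y$ and $xR_2z$, then $yR_2t$ and $zR_1t$, unless $x=y=z\in\{a,b\}$. So $F^\sigma$ validates $\SF^2[1]$. Its algebra is simple and depends only on the algebra $A$, which we regard as a simple $\Lg K_n^u$-algebra. We denote it by $A^\sigma$.

Identifying all points other than $a,b,t$ is a p-morphism from $F^\sigma$ onto a four-point frame $D$, which does not depend on $F$.

\begin{lemma}\label{lem:rigid}
A subalgebra $B$ of $A^\sigma$ either contains all markers, or consists of preimages of subsets of $D$.
\end{lemma}
\begin{proof}
Call $U\cap\Gamma$ the \emph{trace} of $U$. The traces of members of $B$ form a Boolean algebra $T$. Let $U\in B$ have a nonempty trace $K$, and let ${\downarrow_i}K$ be its downward closure under $\le_i$. The trace of $\Di_2U$ is ${\downarrow_2}K$. The trace of $\Di_1U$ is ${\downarrow_1}K$ unless $K=\{b\}$, and in that case ${\downarrow_1}K=K$. So $T$ is closed under ${\downarrow_1}$ and ${\downarrow_2}$. It follows that the atoms of $T$ are intervals in both orders. Indeed, if two atoms were interleaved, the downward closure of the one with the smaller maximum would split the other.

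\smallskip\noindent\textsc{Case 1}: all atoms are singletons.

Choose $U_\gamma\in B$ with the trace $\{\gamma\}$. If $\gamma\notin\{a,g_{m+1}\}$, its immediate $<_2$-predecessor $\gamma'$ is $R_2$-seen by all of $\widehat W$. Hence $U_\gamma\setminus\Di_2U_{\gamma'}=\{\gamma\}$. For $a$ and $g_{m+1}$, use $\Di_1$ and the predecessors $t$ and $g_m$ in the same way. So $\widehat W\in B$, and $B$ contains the sets $\widehat W\cap\Di_1\{g_{i+1}\}=W_1\cup\dots\cup W_i$.

\smallskip\noindent\textsc{Case 2}: some atom $K$ has at least two points.

Then $K$ contains two $<_1$-neighbours. If they are $\{b,g_1\}$, $\{g_{2m},t\}$, or $\{t,a\}$, the $<_2$-interval they span contains two of the points $g_j$. So in any case $K$ contains some $g_j$ and $g_{j+1}$. If $j\ne m$, a point from the other half of the sequence $g_1,\dots,g_{2m}$ lies $<_2$-between them. Hence $K$ contains $g_m$ and $g_{m+1}$, and therefore all the $g_j$.

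Let $U\in B$ be disjoint from $K$, and let $V\in B$ have the trace $K$. Put $U'=U\cap\Di_1V\cap\Di_2V$. This set contains $U\cap\widehat W$. Its trace is empty, because none of $a,b,t$ can belong to $({\downarrow_1}K\cap{\downarrow_2}K)\setminus K$. If $U'$ were nonempty, $\Di_1U'$ would have the trace $\{b,g_1\}$, which splits $K$. So $U\cap\widehat W=\varnothing$. Thus no member of $B$ splits $K\cup\widehat W$.
\end{proof}

\begin{lemma}\label{lem:markers}
\leavevmode
\begin{enumerate}
\item There is a universal first-order formula $M(\bar x)$ such that, for a simple $\SF^2[1]$-algebra $B$, we have $B\models M(\bar x)$ iff $(B,\bar x)$ is isomorphic to some $A^\sigma$ with its markers.
\item If $A_1^\sigma\cong A_2^\sigma$, then $A_1\cong A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use variables $x_\gamma$ for $\gamma\in\Gamma$ and $x_1,\dots,x_{n+1}$, and put $\tau_j(u)=x_j\wedge\Di_2u$. The formula $M$ says the following.
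\begin{itemize}
\item The elements $\bar x$ are nonzero and form a partition of $1$. Each $x_\gamma$ is an atom. The elements $\Di_1x_\gamma$ and $\Di_2x_\gamma$ are the same joins of markers as in $F^\sigma$.
\item If $0\ne u\le x_i$, then $\Di_1u=u\vee x_b\vee x_{g_1}\vee v$. Here $v=0$ for $i\le n$, and $v=\Di_1u\wedge(x_1\vee\dots\vee x_n)$ for $i=n+1$. Also $\Di_2u=x_a\vee\bigvee_j\tau_j(u)$.
\item Each $\tau_j$ is a Boolean homomorphism from $[0,x_i]$ to $[0,x_j]$. For $u\le x_i$, we have $\tau_i(u)=u$ and $\tau_k\tau_j(u)=\tau_k(u)$.
\end{itemize}
These conditions hold for the markers of $A^\sigma$. Conversely, assume them. Let $A$ be $[0,x_{n+1}]$ with the operators $u\mapsto\tau_{n+1}(x_i\wedge\Di_1u)$, $i\le n$. The maps $\tau_j$ identify $B$ with $\mathcal P(\Gamma)\times A^{n+1}$, and the conditions say that the operators are those of $A^\sigma$.

(2) If $F$ is the dual frame of $A$, then $F^\sigma$ is the dual frame of $A^\sigma$. In it, $\Gamma$ is the set of points whose $R_2$-clusters are singletons. The relation $R_1$ orders $\Gamma$ linearly, and the sets $W_i$ are determined by the points of $\Gamma$ they see. So every isomorphism preserves the markers.
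\end{proof}

\subsection{The isomorphism}

For $L\supseteq\Lg K_n^u$, let $L^\sigma$ be the logic of $D$ and of all $A^\sigma$, where $A$ is a simple $L$-algebra. Put $\Lg{Sim}_n=(\Lg K_n^u)^\sigma$. We count the inconsistent logic as tabular.

\begin{theorem}\label{thm:sim}
The logic $\Lg{Sim}_n\supseteq\SF^2$ is finitely axiomatizable. The map $L\mapsto L^\sigma$ is an isomorphism from the lattice of extensions of $\Lg K_n^u$ onto the interval $[\Lg{Sim}_n,\Log D]$. Every other extension of $\Lg{Sim}_n$ contains $\Log D$.

This map preserves and reflects local tabularity, pre-local tabularity, tabularity, the finite model property, Kripke completeness, decidability, and finite axiomatizability. A finite axiomatization of $L^\sigma$ is computable from one of $L$.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the class of algebras that are isomorphic to some $A^\sigma$ or embed into $\Alg D$. By Lemma~\ref{lem:rigid}, any five disjoint nonzero elements of $A^\sigma$ generate a subalgebra containing the markers. By Lemma~\ref{lem:markers}(1) and compactness, there are finitely many tuples of terms $\bar t_j(p_1,\dots,p_5)$ such that, for any such elements of any $A^\sigma$, one of these tuples gives the markers.

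Let $\theta$ be a universal sentence about simple $\Lg K_n^u$-algebras. Let $\theta[\bar x]$ say that $\theta$ holds in the algebra constructed from $\bar x$ in the proof of Lemma~\ref{lem:markers}. Let $\theta^\sigma$ say that
\[
\bigvee_j\bigl(M(\bar t_j(\bar p))\wedge\theta[\bar t_j(\bar p)]\bigr)\quad\text{for all disjoint nonzero }p_1,\dots,p_5.
\]
This sentence is universal. It holds in all algebras with at most $16$ elements. By Lemma~\ref{lem:markers}, a larger simple algebra satisfies it iff it is isomorphic to some $A^\sigma$ with $A\models\theta$; moreover, $A^\sigma\models\theta^\sigma$ iff $A\models\theta$.

Take a trivially true $\theta$. Add sentences forbidding, as subalgebras, the finitely many simple algebras with at most $16$ elements that do not embed into $\Alg D$. By Lemma~\ref{lem:rigid}, this gives a finite universal axiomatization of $\mathcal C$. So $\mathcal C$ is the class of simple $\Lg{Sim}_n$-algebras, and $\Lg{Sim}_n$ is finitely axiomatizable.

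There is also an effective translation $\eta\mapsto\eta_\sigma$ of universal sentences in the other direction, with $A\models\eta_\sigma$ iff $A^\sigma\models\eta$. Indeed, an element of $A^\sigma$ is a subset of $\Gamma$ together with $n+1$ elements of $A$, and the operations have quantifier-free definitions in $A$.

The algebra $\Alg D$ embeds into every $A^\sigma$. So a universal subclass of $\mathcal C$ either contains $\Alg D$ or consists of algebras that embed into it. By the two translations, the subclasses of the first kind correspond bijectively, with inclusion preserved in both directions, to the universal classes of simple $\Lg K_n^u$-algebras. This proves the statements about lattices. The translations also give those about decidability and axiomatizability.

A $k$-generated subalgebra of $A^\sigma$ lies in $A_0^\sigma$ for a $k(n+1)$-generated subalgebra $A_0$ of $A$. Conversely, if $A_0$ is $k$-generated, then $A_0^\sigma$ is generated by $k$ elements and the markers. A variety is locally finite iff, for each $k$, the $k$-generated subalgebras of the members of a generating class have bounded size. So local tabularity transfers in both directions. All extensions of $\Log D$ are tabular, and hence pre-local tabularity transfers too.

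Finally, $A$ is finite iff $A^\sigma$ is. Also, $A$ is complete and atomic with completely additive operators iff $A^\sigma$ is. By the lattice isomorphism, a class of simple algebras determines $L$ iff its image under $\sigma$, together with $D$, determines $L^\sigma$. This gives the remaining three properties.
\end{proof}

\subsection{Corollaries}

We use two results of Thomason. There is a consistent finitely axiomatizable bimodal logic $L_0$ with no nonempty Kripke frames \cite{Th72}. Consistency of finitely axiomatized bimodal logics is undecidable \cite{Th82}.

Given two nonempty bimodal general frames, form their four-modal product, taking finite unions of admissible rectangles as admissible sets. It validates the logic of each factor in the corresponding pair of modalities.

\begin{corollary}
There are $2^{\aleph_0}$ Kripke incomplete pre-locally tabular extensions of $\SF^2$ all of whose proper extensions are tabular.
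\end{corollary}
\begin{proof}
For $I\subseteq\omega$, consider the frame on $\omega$ with the relations $\{(k+1,k)\mid k<\omega\}$ and $\{(k,k)\mid k\in I\}$. Take its product with a nonempty general frame for $L_0$, and add the universal modality. Extend the logic of this frame to a maximal consistent logic $L_I$. For each $k$, a variable-free formula expresses whether $k\in I$, so these logics are distinct. Each $L_I$ is Kripke incomplete, hence not locally tabular, and its only proper extension is inconsistent. Apply Theorem~\ref{thm:sim} with $n=4$.
\end{proof}

\begin{corollary}
Tabularity, the finite model property, and Kripke completeness are undecidable above $\SF^2$.
\end{corollary}
\begin{proof}
Given a bimodal formula $\psi$, let $L\supseteq\Lg K_4^u$ be axiomatized by $\psi$ in two modalities and by $L_0$ in the other two. If $\psi$ axiomatizes the inconsistent logic, then $L^\sigma=\Log D$ is tabular. Otherwise $L$ is consistent, by the product construction, and $L^\sigma$ is Kripke incomplete.
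\end{proof}

\begin{remark}
Above $\PN$, the conditions of Proposition~\ref{prop:nec} are sufficient for local tabularity \cite{SS}. Above $\SF^2$ they are not, even if both modalities have finite height. Take $n=1$ and the Kripke frame $F=(\omega,>)$. In $F^\sigma$, the preorders $R_1$, $R_2$, and $Q$ have finite height. By transitivity of $>$, an irreducible path has at most four consecutive points in $\widehat W$, so some $\rp_m$ is valid. But the logic of $F$ is not locally tabular, and by Theorem~\ref{thm:sim} neither is the logic of $F^\sigma$.
\end{remark}

\end{document}
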